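\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\link}{link}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\CM}{{\rm CM}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Cohomologically full rings of small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

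\begin{abstract}
Varbaro and Zaare-Nahandi proved that a $(d-1)$-dimensional $\CM_t$ simplicial complex on $n$ vertices satisfies Serre's condition $S_{2d-n-t+2}$. We extend this from Stanley--Reisner rings to cohomologically full quotients of regular rings of any characteristic, and in particular to Du Bois singularities. For such a quotient of pure codimension $c$, it is enough to test $S_r$ in codimension $c+r-2$. Over a field we prove a stronger subadditivity law for depth, which shows that the depth is at least $2d-n+1$ whenever $t\le(2d-n+3)/2$. Both bounds are optimal, and we determine the $\CM_t$ complexes that fail $S_{2d-n-t+3}$.
\end{abstract}

\maketitle

\section{Introduction}

Hartshorne's conjecture \cite{Ha} predicts that a smooth projective variety of small codimension is a complete intersection. Behind it is the expectation that, in small codimension, a ring which is well behaved outside a small closed set has large depth. Varbaro and Zaare-Nahandi confirmed this expectation for Stanley--Reisner rings. Call an equidimensional ring $\CM_t$ if its non-Cohen--Macaulay locus has dimension less than $t$. A simplicial complex $\Delta$ is $\CM_t$ if $K[\Delta]$ is, so the $\CM_1$ complexes are the Buchsbaum ones.

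\begin{thm}[{\cite[Theorem 3.3 and Corollary 3.5]{VZ}}]\label{t:VZ}
If $\Delta$ is a $\CM_t$ complex of dimension $d-1$ on $n$ vertices, then $K[\Delta]$ satisfies $S_{2d-n-t+2}$. Equivalently, the Alexander dual $\Delta^\vee$ has the property $N_{n-d,\,2d-n-t+2}$.
\end{thm}

The proof applies an inequality of Herzog and Srinivasan \cite{HS} to the resolution of $I_{\Delta^\vee}$, so it is tied to monomial ideals. Some hypothesis on the ideal is certainly needed. In any large number of variables there are primes of height two whose quotient has depth two and is Cohen--Macaulay on the punctured spectrum \cite{EG}.

We show that only one property of square-free monomial ideals matters. Call an ideal $I$ of a regular ring $R$ \emph{full} if all the natural maps
\[
\eps^q\colon \Ext^q_R(R/I,R)\longrightarrow H^q_I(R)
\]
are injective. When $R$ is local and contains a field, this says that $R/I$ is cohomologically full in the sense of Dao, De Stefani and Ma \cite[Proposition 2.1]{DDM}. Square-free monomial ideals are full \cite{Mu}. So are the ideals defining $F$-pure rings \cite{SW} or Du Bois singularities \cite{MSS}; see \cite[Section 2]{DDM}.

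\begin{thm}\label{t:intro}
Let $R$ be a regular ring, $I$ a full ideal whose minimal primes all have height $c\ge1$, and $r\ge1$. If $R/I$ satisfies $S_r$ in codimension $c+r-2$, then it satisfies $S_r$.
\end{thm}

Taking $c=n-d$ and $r=2d-n-t+2$ gives Theorem \ref{t:VZ} for all full ideals. The ring $R$ may have mixed characteristic and may be ramified. What we actually prove is a vanishing theorem for the maps $\eps^q$ of an arbitrary ideal (Theorems \ref{t:vanishing} and \ref{t:main}).

When $R$ is local and contains a field, we also strengthen the conclusion. Let $\sigma_a$ be the largest height of a prime $P\supseteq I$ with $\depth(R/I)_P<a$. For full ideals we show that
\[
\sigma_{a+b}\le\sigma_a+\sigma_b
\]
(Corollary \ref{c:subadd}). If $R/I$ is $\CM_t$ of dimension $d$, with $\dim R=n$ and $r=2d-n-t+2\ge1$, the same argument improves the bound $\depth R/I\ge r$ to
\[
\depth R/I\ge\min\{2d-n+1,\,2r\}
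\quad\text{and}\quad
\depth R/I\ge\frac{rd}{d-t+1}
\]
(Corollary \ref{c:depth}). Finally, for simplicial complexes we gain one more step in Theorem \ref{t:VZ} outside an explicit family. A $\CM_t$ complex satisfies $S_{2d-n-t+3}$ unless $\Delta^\vee$ contains an induced neighborly homology sphere of a prescribed size and dimension (Theorem \ref{t:extremal}). The Buchsbaum case in codimension two, where the sphere is a cycle, is \cite[Proposition 4.2]{VZ}.

Let us compare these statements with earlier work. For Stanley--Reisner rings, the relation between $\CM_t$ and $S_r$ was studied further in \cite{PPTY1,PPTY2}. For these rings, Theorem \ref{t:intro} can be obtained from \cite{HS}, and the inequality for $\sigma_a$ from the subadditivity of shifts proved by Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker \cite{ABHMW}. Terai and Yoshida \cite{TY} found that the Alexander duals of even-dimensional cyclic polytopes are Buchsbaum, and they described the duals of Buchsbaum complexes with a linear resolution. Our classification assumes nothing about the resolution.

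For general ideals, the closest result is the vanishing theorem of Faltings \cite{Fa}, refined by Huneke and Lyubeznik \cite{HL} and extended to unramified mixed characteristic by Batavia \cite{Ba}. Its hypotheses bound the supports of the modules $H^q_I(R)$. In characteristic $p$ such bounds follow from depth conditions by a theorem of Peskine and Szpiro \cite{PS}, so that case of Theorem \ref{t:intro} can also be deduced from \cite{Fa}. In characteristic zero they do not follow: the ideal of maximal minors of a generic $3\times k$ matrix is Cohen--Macaulay of height $k-2$, yet $H^{3k-8}_I(R)\neq0$ \cite{BS}. Our hypotheses involve only the Ext modules. We borrow from Faltings the idea of testing local cohomology against a module supported on $V(I)$. The use of differential operators, implicit in Lemma \ref{l:phi}, goes back to Lyubeznik \cite{Ly}.

Section 2 fixes the notation and proves two lemmas. Section 3 contains the proof of Theorem \ref{t:intro} and discusses what survives without fullness. Section 4 treats subadditivity and the bounds on depth. Section 5 classifies the extremal complexes and shows that the bounds are optimal.

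\section{Preliminaries and conventions}

Throughout, $R$ is a regular Noetherian ring and $I$ is a proper ideal of positive height. If $R$ is local, $\m$ is its maximal ideal, $K$ its residue field and $n$ its dimension. For any $R$-module $N$ we put $\codim N=\inf\{\hgt P: N_P\ne0\}$. The zero module has codimension $+\infty$ and dimension $-\infty$. A module is \emph{$I$-torsion} if each of its elements is killed by a power of $I$. Over a non-Noetherian ring, local cohomology means \v Cech cohomology.

We abbreviate $E^q=\Ext^q_R(R/I,R)$. The maps $\eps^q$ commute with localization and completion, and for every prime $P\supseteq I$
\begin{equation}\label{e:depth}
\depth(R/I)_P=\hgt P-\max\{q: E^q_P\ne0\}.
\end{equation}
We say that $R/I$ satisfies $S_r$ \emph{at $P$} if $\depth(R/I)_P\ge\min\{r,\dim(R/I)_P\}$. It satisfies $S_r$ \emph{in codimension $k$} if this holds whenever $\dim(R/I)_P\le k$. If all minimal primes of $I$ have height $c$, then \eqref{e:depth} gives
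\begin{equation}\label{e:serre}
S_r\text{ holds at }P,\quad q>c,\quad E^q_P\neq0\quad\Longrightarrow\quad \hgt P\ge q+r.
\end{equation}

Complexes are indexed cohomologically, and $\sup Y$ is the top degree in which $Y$ has cohomology. Let $C$ be the \v Cech complex on a set of generators of $I$, so that $H^q(C)=H^q_I(R)$, and let $D=\RHom_R(R/I,R)$. If $Y$ has $I$-torsion cohomology, the augmentation $C\to R$ induces isomorphisms
\begin{equation}\label{e:torsion}
C\lotimes Y\cong Y,\qquad \Hom(Y,C)\cong\Hom(Y,R)
\end{equation}
in the derived category. In particular the map $D\to R$ dual to $R\to R/I$ lifts uniquely to $\eps\colon D\to C$, and $H^q(\eps)=\eps^q$. We write
\[
C_u=\tau_{>u}C,\qquad D_u=\tau_{>u}D
\]
for the truncations that retain the cohomology in degrees greater than $u$.

\begin{lem}\label{l:trunc}
Let $u\ge1$, and let $Y$ be a bounded complex with $I$-torsion cohomology and $\sup Y\le v$. Then $\sup(C_u\lotimes Y)\le u+v-1$.
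\end{lem}

\begin{proof}
By \eqref{e:torsion}, $C_u\lotimes Y$ is the cone of a map $(\tau_{\le u}C)\lotimes Y\to Y$. The source has no cohomology above degree $u+v$. So the cone has none above $\max\{u+v-1,v\}=u+v-1$.
\end{proof}

The next lemma uses reduction to the diagonal to put a module in general position without enlarging its support. The functor $\Phi$ is the tensor product with the ring of differential operators, but we only need the description given in the proof.

\begin{lem}\label{l:phi}
Let $R=K[[x_1,\dots,x_n]]$. There are an exact additive functor $\Phi$ from $R$-modules to $R$-modules and a natural map $\eta\colon N\to\Phi(N)$ with the following properties.
\begin{enumerate}
\item If $N$ is $I$-torsion, so is $\Phi(N)$.
\item $\Tor_i^R(K,\Phi(N))\cong H^{n-i}_\m(N)$ as abelian groups.
\item If $L$ and $N$ are finitely generated, then
\[
\codim\Tor_i^R(L,\Phi(N))\ge\codim L+\codim N-i.
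\]
\item The map of complexes $\eta\colon C\to\Phi(C)$ has a left inverse.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T=R[[z_1,\dots,z_n]]$. Let $\iota\colon R\to T$ be the inclusion, and let $\varphi\colon R\to T$ be the substitution $x_i\mapsto x_i+z_i$. The two maps are flat, agree modulo $(z)$, and differ by an automorphism of $T$ that fixes the $z_i$. Hence $H=H^n_{(z)}(T)$ is a free $R$-module through either map, with basis the monomials $z_1^{-\alpha_1}\cdots z_n^{-\alpha_n}$, $\alpha_i\ge1$. Put
\[
\Phi(N)=H\otimes_\iota N,\qquad \eta(y)=(z_1\cdots z_n)^{-1}\otimes y,
\]
and let $R$ act on $\Phi(N)$ through $\varphi$. The functor $\Phi$ is exact. The map $\eta$ is $R$-linear because $(z)$ kills $(z_1\cdots z_n)^{-1}$.

For $f\in R$, the element $\iota(f)-\varphi(f)$ acts locally nilpotently on every $(z)$-torsion $T$-module. This proves (1). It also shows that inverting $\iota(f)$ on $H$ is the same as inverting $\varphi(f)$. Therefore $\Phi(C)=\Phi(R)\otimes_RC$, and the map in (4) is obtained by tensoring $\eta\colon R\to\Phi(R)$ with $C$. The latter map splits, since it sends $1$ to a basis element. This proves (4).

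Let $F$ be a finite free resolution of $L$, and set $G=F\otimes_\varphi T\otimes_\iota N$. The \v Cech complex of $T$ on $z$ consists of $\iota$-flat modules, and its only cohomology $H$ is $\iota$-flat. It follows that
\begin{equation}\label{e:diag}
\Tor_i^R(L,\Phi(N))\cong H^{n-i}_{(z)}(G).
\end{equation}
If $L=K$, then $F\otimes_\varphi T$ is an $\iota$-flat resolution of $T/(x+z)\cong R$. So $G$ is quasi-isomorphic to $N$, with $z_i$ acting as $-x_i$. This proves (2).

In the situation of (3), we may assume that $L$ and $N$ are nonzero. The cohomology of $G$ is finitely generated over $T$, lies in degrees $\le0$, and is killed by
\[
\mathfrak a=\varphi(\ann L)T+\iota(\ann N)T.
\]
The local map $R/\ann L\to T/\mathfrak a$ induced by $\varphi$ has closed fiber $R/\ann N$. Thus $\dim T/\mathfrak a\le\dim L+\dim N$, that is, $\hgt\mathfrak a\ge\codim L+\codim N$.

Suppose that \eqref{e:diag} is nonzero at a prime $P$ of $R$, and let $Q=PT+(z)$. For a $(z)$-torsion $T$-module, localizing at $P$ is the same as localizing at $Q$. So $H^j_{(z)}(H^k(G)_Q)\ne0$ for some $k\le 0$ and $j=n-i-k\ge n-i$. Grothendieck's vanishing theorem now gives
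\[
n-i\le\dim(T/\mathfrak a)_Q\le\hgt Q-\hgt\mathfrak a\le n+\hgt P-\codim L-\codim N.\qedhere
\]
\end{proof}

For standard facts on Stanley--Reisner rings, Hochster's formulas and big Cohen--Macaulay modules we refer to \cite{BH}.

\section{Testing the Serre condition $S_r$ in low codimension}

In this section we prove that $\eps^q$ vanishes when the $c$ modules $E^{q-c+1},\dots,E^q$ have small support, where $c=\hgt I$. The proof needs a module that behaves as $H^c_I(R)$ would if $I$ were a complete intersection. We first recall the results used to build it.

\begin{thm}\label{t:bigCM}
Let $(A,\m)$ be a complete local domain with perfect residue field.
\begin{enumerate}
\item If $A$ contains a field, it has a balanced big Cohen--Macaulay module \textup{(Hochster; see \cite[Corollary 8.5.3]{BH})}.
\item If $A$ has characteristic $p$, it has a perfect, $\m$-adically complete, balanced big Cohen--Macaulay algebra, namely the completion of its absolute integral closure \textup{(Hochster and Huneke \cite{HH})}.
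\item If $A$ has mixed characteristic, it has a perfectoid, $\m$-adically complete, balanced big Cohen--Macaulay algebra \textup{(Andr\'e, Shimomoto; see \cite[Theorem 3.2.1]{An})}.
\end{enumerate}
\end{thm}

For $B$ as in Theorem \ref{t:bigCM}, we have $H^j_\m(B)\ne0$ exactly when $j=\dim A$. In cases (2) and (3), the tilt $B^\flat=\varprojlim_{y\mapsto y^p}B/pB$ is a perfect ring. Fontaine's map $\theta\colon W(B^\flat)\to B$ is surjective, and its kernel is generated by a nonzerodivisor $\xi$ \cite[Section 3]{BMS}. In case (2), $B^\flat=B$ and we take $\xi=p$.

We also use that the Koszul cohomology and the \v Cech cohomology of a module on a finite sequence are first nonzero in the same degree. This is \cite[Theorem 2.1]{FI}. It holds over any commutative ring, since one can restrict scalars to a polynomial ring over $\mathbb Z$.

\begin{prop}\label{p:test}
Let $R$ be regular local and $c=\hgt I$. There is an $I$-torsion module $M$ such that $\Tor_i^R(K,M)\ne0$ if and only if $i=c$.
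\end{prop}

\begin{proof}
Choose a flat local map $R\to R'$ with $R'$ complete and $R'/\m R'$ an algebraically closed field. Then $R'$ is regular, $\hgt IR'=c$, and a module that works for $IR'$ works for $I$. So we may assume that $R$ is complete and $K$ is algebraically closed. Fix a prime $P\supseteq I$ of height $c$, and put $A=R/P$ and $d=n-c$.

If $R$ contains a field, take $B$ as in Theorem \ref{t:bigCM}(1). Then $M=\Phi(B)$ works, by Lemma \ref{l:phi}(1) and (2).

Assume from now on that $R$ has mixed characteristic $(0,p)$. Let $V=W(K)$, and let $x_1,\dots,x_n$ generate $\m$. By Cohen's theorem, $R=S/(g)$, where
\[
S=V[[X_1,\dots,X_n]],\qquad X_i\mapsto x_i,\qquad g=p-f,\quad f\in(X_1,\dots,X_n).
\]
Let $P'$ be the preimage of $P$ in $S$. Take an $A$-algebra $B$ as in Theorem \ref{t:bigCM}(2) or (3), according to the characteristic of $A$.

\emph{Step 1: a module over $S$.} As $K$ is perfect, $K\to B/pB$ lifts to $K\to B^\flat$. This gives a map $V\to W(B^\flat)$ whose composite with $\theta$ is the structure map of $B$. Thus
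\[
T=W(B^\flat)[[X_1,\dots,X_n]]
\]
is an $S$-algebra, and $p,X_1,\dots,X_n$ is a regular sequence on $T$ with quotient $B^\flat$.

Choose $a_i\in W(B^\flat)$ such that $\theta(a_i)$ is the image of $x_i$. Put $z_0=\xi$ and $z_i=X_i-a_i$ for $1\le i\le n$. We have $T/z_0T=B[[X]]$. Since $B$ is $\m$-adically complete, $X_i\mapsto X_i+x_i$ defines an automorphism of this ring. So $z=z_0,\dots,z_n$ is a regular sequence on $T$ with quotient $B$. The composite $S\to T\to B$ is $V$-linear and sends $X_i$ to $x_i$. Since $B$ is $\m$-adically separated, it equals $S\to A\to B$. Therefore $P'T\subseteq(z)$, and
\[
N=H^{n+1}_{(z)}(T)
\]
is a $P'$-torsion $S$-module.

\emph{Step 2: $\Tor_i^S(K,N)\ne0$ if and only if $i=c+1$.} The module $N$ is the only cohomology of the \v Cech complex of $T$ on $z$, and $K\lotimes_ST=B^\flat$. Hence
\[
\Tor_i^S(K,N)\cong H^{n+1-i}_{(z)}(B^\flat).
\]
The Koszul complex of $B^\flat$ on $z$ and that of $B$ on $p,X_1,\dots,X_n$ both compute $\Tor^T(B^\flat,B)$, and the two sequences have the same length. So the first nonzero $H^j_{(z)}(B^\flat)$ occurs in the same degree as the first nonzero $H^j_\m(B)$, namely $j=d$.

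Next, $B^\flat/\xi B^\flat=B/pB$, and in this ring $(z)$ becomes $\m(B/pB)$. If $p\ne0$ in $A$, this ideal is generated up to radical by $d-1$ elements, because $\dim A/pA=d-1$. If $p=0$ in $A$, it is generated up to radical by $d$ elements, and $\xi$ is zero in $B^\flat$. In both cases $(z)B^\flat$ is generated up to radical by $d$ elements. So $H^j_{(z)}(B^\flat)=0$ for $j>d$, which completes this step.

\emph{Step 3: $gN=N$.} We have $N/gN=H^{n+1}_{(z)}(T/gT)$. It suffices to show that this vanishes at each maximal ideal $\n$ of $T$ containing $(z)$. Since $\m B$ lies in the Jacobson radical of $B$, the ideal $\n$ contains $p$ and the $X_i$. So $\kappa=T/\n$ is a quotient of $B^\flat$, and it is a perfect field. Consider the homomorphism $T\to W(B^\flat)\to W(\kappa)$ that kills the $X_i$. It sends $\n$ into $pW(\kappa)$ and $g$ to $p$. Therefore $g\notin\n^2$.

As $g\in P'$, we can write $g=\sum b_iz_i$, and then some $b_i$ is outside $\n$. So $(z)$ is generated by $n$ elements in $(T/gT)_\n$, and the cohomology in degree $n+1$ vanishes there.

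Now let $M=(0:_Ng)$, a $P$-torsion $R$-module. By Step 3, $R\lotimes_SN\cong M[1]$. Thus $\Tor_i^R(K,M)\cong\Tor_{i+1}^S(K,N)$, and Step 2 finishes the proof.
\end{proof}

\begin{thm}\label{t:vanishing}
Let $R$ be a regular local ring, $I$ any ideal of height $c\ge1$, and $q>c$. If
\[
\dim E^{q-s}\le s\qquad\text{for }s=0,\dots,c-1,
\]
then $\eps^q=0$.
\end{thm}

\begin{proof}
Take $M$ as in Proposition \ref{p:test}. By induction on length and passage to direct limits, $\Tor_i^R(L,M)=0$ for every $\m$-torsion module $L$ and every $i\ne c$. So $\Tor_c^R(-,M)$ is exact on $\m$-torsion modules. It is nonzero on $K$, hence on every nonzero $\m$-torsion module. Thus it takes nonzero maps between such modules to nonzero maps. Moreover, for a bounded complex $Y$ with $\m$-torsion cohomology there is a natural isomorphism
\begin{equation}\label{e:faithful}
H^{q-c}(Y\lotimes M)\cong\Tor_c^R(H^q(Y),M).
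\end{equation}

Put $u=q-c\ge1$ and $G=\tau_{\le q}D_u$. The cohomology modules of $G$ are $E^{q-c+1},\dots,E^q$. Consider the spectral sequence $H^i_\m(H^j(G))\Rightarrow H^{i+j}_\m(G)$. Its term in position $(0,q)$ is all of $E^q$. For $s\ge1$, the differential $d_{s+1}$ leaving that position lands in a subquotient of $H^{s+1}_\m(H^{q-s}(G))$, which is zero by hypothesis. Therefore $H^q_\m(G)\to H^q(G)=E^q$ is surjective.

Suppose that $\eps^q\ne0$, and let $J$ be the injective hull of $K$. Choose $\psi\colon H^q_I(R)\to J$ with $\psi\eps^q\ne0$. Since $J$ is injective, $\psi$ is induced by a morphism $C_u\to J[-q]$. The composite
\[
\mathrm R\Gamma_\m G\longrightarrow G\longrightarrow D_u\longrightarrow C_u\longrightarrow J[-q]
\]
is nonzero on $H^q$, and its two ends have $\m$-torsion cohomology. By \eqref{e:faithful}, its derived tensor product with $M$ is nonzero on $H^u$. But that map factors through $H^u(C_u\lotimes M)$, which is zero by Lemma \ref{l:trunc} with $v=0$.
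\end{proof}

We can now prove the main theorem, in a form that applies to ideals that are not full.

\begin{thm}\label{t:main}
Let $R$ be a regular ring, $I$ an ideal whose minimal primes all have height $c\ge1$, and $r\ge1$. Assume that $R/I$ satisfies $S_r$ in codimension $c+r-2$. If $P$ is minimal among the primes at which $S_r$ fails, then
\[
\eps^q_P=0\qquad\text{for all }q>\hgt P-r.
\]
In particular, if $I$ is full, then $R/I$ satisfies $S_r$.
\end{thm}

\begin{proof}
Localize at $P$, so that $P=\m$ and $\hgt P=n$. By hypothesis $n-c\ge c+r-1$. Let $q\ge n-r+1$ and $0\le s\le c-1$. Then $q\ge2c$, so $q-s>c$. Since $S_r$ holds at all primes other than $\m$, \eqref{e:serre} shows that a nonmaximal prime in the support of $E^{q-s}$ has height at least $q-s+r>n-s$. Hence $\dim E^{q-s}\le s$, and Theorem \ref{t:vanishing} gives $\eps^q=0$.

For $q=n-\depth R/I$ we have $q>n-r$ and $E^q\ne0$. So no such $P$ exists when $I$ is full.
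\end{proof}

\begin{cor}\label{c:CMt}
Let $R$ be a regular local ring of dimension $n$, or a polynomial ring in $n$ variables over a field. Let $I$ be a full ideal such that $R/I$ is $\CM_t$ of dimension $d$. Then $R/I$ satisfies $S_{2d-n-t+2}$.
\end{cor}

\begin{proof}
The ring $R/I$ is Cohen--Macaulay at every prime $P$ with $\dim (R/I)_P\le d-t$. For $c=n-d$ and $r=2d-n-t+2$ we have $c+r-2=d-t$.
\end{proof}

For example, an equidimensional Du Bois singularity of dimension $d$ and embedding dimension $n>d$ that is Cohen--Macaulay on the punctured spectrum has depth at least $2d-n+1$.

\begin{rem}
The proof only uses the injectivity of $\eps^q_P$ for $q>\hgt P-r$. This is also necessary for $S_r$, by \eqref{e:serre} and because $\eps^c$ is always injective. So for any ideal whose minimal primes have height $c$, the condition $S_r$ is equivalent to $S_r$ in codimension $c+r-2$ together with this injectivity.
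\end{rem}

One might hope that the vanishing in Theorem \ref{t:main} holds at all primes, with no minimality assumption. For ideals that are not full, this is false.

\begin{exam}
Let $R$ be the local ring at the origin of the space of complex $3\times12$ matrices, and let $I_0$ be the ideal of maximal minors. Then $n=36$, $c=10$, the ring $R/I_0$ is Cohen--Macaulay, and $H^{28}_{I_0}(R)\ne0$ by \cite{BS}. Represent a nonzero class by an $I_0$-torsion cocycle in the minimal injective resolution of $R$. The annihilator $I_1$ of this cocycle has height $28$ and contains a power of $I_0$.

Put $I=I_0\cap I_1$. Its radical is $I_0$, and it kills the cocycle, so $\eps^{28}\ne0$ for $I$. On the other hand, $R/I$ is Cohen--Macaulay outside $V(I_1)$. So it satisfies $S_9$ in codimension $17=c+9-2$, although $28>n-9$.
\end{exam}

\section{Subadditivity and the depth of $\CM_t$ rings}

In this section we replace the module $M$ of the last proof by a second truncation of $D$. In this way two bounds on the supports of the Ext modules can be added.

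\begin{thm}\label{t:add}
Let $R$ be a regular local ring containing a field, and let $I$ be any nonzero proper ideal. Let $u,v\ge1$ and $a,b\ge0$ be integers such that
\[
\codim E^j\ge j+a\ \text{ for all }j>u,\qquad
\codim E^j\ge j+b\ \text{ for all }j>v.
\]
Then the image of $\eps^q$ has codimension at least $q+a+b$ for all $q\ge u+v$.
\end{thm}

\begin{proof}
Completion preserves the codimension of finitely generated modules, so we may assume that $R=K[[x_1,\dots,x_n]]$. Since $R/I$ has finite projective dimension, the multiplication $R/I\lotimes R/I\to R/I$ dualizes to a map $\delta\colon D\to D\lotimes D$. Consider the diagram
\[
\begin{CD}
D @>{\delta}>> D\lotimes D @>>> D_u\lotimes D_v\\
@V{\eps}VV @V{\eps\otimes\eps}VV @VV{\gamma}V\\
C @>{\cong}>> C\lotimes C @>>> C_u\lotimes C_v.
\end{CD}
\]
The right square commutes by the naturality of truncation. By \eqref{e:torsion}, the left square may be checked after composing with $C\lotimes C\to R$. Both paths then become the dual of $R\to R/I$, so this square commutes too.

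We claim that the bottom row is injective on $H^q$ for $q\ge u+v$. It is the composite
\[
C\longrightarrow C_u\cong C_u\lotimes C\longrightarrow C_u\lotimes C_v.
\]
The first map is bijective on $H^q$, since $q>u$. The kernel of the second on $H^q$ is a quotient of $H^q(C_u\lotimes\tau_{\le v}C)$, which is zero by Lemma \ref{l:trunc}. This proves the claim.

The exact functor $\Phi$ acts on the derived category and commutes with truncation. By Lemma \ref{l:phi}(4), the map $\eta\colon C_v\to\Phi(C_v)$ has a left inverse. By the naturality of $\eta$, the map $D_v\to C_v$ is therefore a composite
\[
D_v\longrightarrow\Phi(D_v)\longrightarrow\Phi(C_v)\longrightarrow C_v.
\]
So $\gamma$ factors through $Y=D_u\lotimes\Phi(D_v)$. By the claim, the image of $\eps^q$ is isomorphic to a subquotient of $H^q(Y)$.

Filter both factors of $Y$ by their truncations. This shows that the support of $H^q(Y)$ lies in the union of the supports of the modules
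\[
\Tor_i^R(E^j,\Phi(E^k)),\qquad j>u,\quad k>v,\quad j+k-i=q.
\]
By Lemma \ref{l:phi}(3), each of them has codimension at least $(j+a)+(k+b)-i=q+a+b$.
\end{proof}

For $R$ local and $a\ge1$, recall that
\[
\sigma_a=\max\{\hgt P: P\supseteq I,\ \depth(R/I)_P<a\}.
\]

\begin{cor}\label{c:subadd}
Let $I$ be a full ideal of a regular local ring $R$, and let $a,b\ge1$. If $R$ contains a field, or if $b=1$, then $\sigma_{a+b}\le\sigma_a+\sigma_b$.
\end{cor}

\begin{proof}
Localization does not increase $\sigma_a$ or $\sigma_b$. So it suffices to show that $n>\sigma_a+\sigma_b$ implies $E^q=0$ for all $q>n-a-b$. Put $u=\sigma_a-a+1$ and $v=\sigma_b-b+1$.

We first check that $\codim E^j\ge j+a$ for $j>u$. Otherwise the support of $E^j$ contains a prime of height $\min\{n,j+a-1\}$. This height exceeds $\sigma_a$, while the depth of $R/I$ there is less than $a$ by \eqref{e:depth}, a contradiction. Since $E^c$ has codimension $c=\hgt I$, it also follows that $u\ge c\ge1$. The same statements hold for $v$ and $b$.

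Now let $q>n-a-b$, so that $q\ge u+v$. If $R$ contains a field, Theorem \ref{t:add} and fullness give $\codim E^q\ge q+a+b>n$. Hence $E^q=0$. If $b=1$, then $q-s>u$ for $0\le s<c$, because $v\ge c$. So $\dim E^{q-s}\le n-(q-s+a)\le s$, and $E^q=0$ by Theorem \ref{t:vanishing} and fullness.
\end{proof}

\begin{rem}
We do not know whether Corollary \ref{c:subadd} holds in mixed characteristic when $a,b\ge2$.
\end{rem}

The conclusion $S_r$ of Corollary \ref{c:CMt} says that $\dim\Ext^{n-i}_R(R/I,R)\le i-r$ for $i<d$. Over a field, $r$ can be replaced here by a multiple that grows as $i$ decreases.

\begin{cor}\label{c:depth}
Let $R$ be an $n$-dimensional regular local ring containing a field. Let $I$ be a full ideal such that $R/I$ is $\CM_t$ of dimension $d$. Assume that $c=n-d\ge2$ and $r=2d-n-t+2\ge1$. Then
\[
\dim\Ext^{n-i}_R(R/I,R)\le i-r\left\lceil\frac{d-i}{c-1}\right\rceil\qquad\text{for all }i<d.
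\]
Consequently
\[
\depth R/I\ge\min\{2d-n+1,\,2r\}\quad\text{and}\quad\depth R/I\ge\frac{rd}{d-t+1}.
\]
In particular, $\depth R/I\ge2d-n+1$ if $t\le(2d-n+3)/2$.
\end{cor}

\begin{proof}
We claim that, for every $k\ge1$,
\[
\codim E^q\ge q+kr\qquad\text{for all }q>k(c-1)+1.
\]
The case $k=1$ follows from Corollary \ref{c:CMt} and \eqref{e:serre}. To pass from $k$ to $k+1$, apply Theorem \ref{t:add} with $(u,a)=(k(c-1)+1,kr)$ and $(v,b)=(c,r)$, and use fullness. Taking $q=n-i$ and $k=\lceil(d-i)/(c-1)\rceil$ gives the first assertion.

The bounds on depth are clear if $R/I$ is Cohen--Macaulay. Otherwise take $i=\depth R/I$. Then $E^{n-i}\neq0$, so $i\ge kr$. If $k=1$, then $i\ge d-c+1=2d-n+1$. If $k\ge2$, then $i\ge2r$. In both cases $i(c-1)\ge r(d-i)$, which gives the second bound because $r+c-1=d-t+1$. Finally, $t\le(2d-n+3)/2$ is equivalent to $2r\ge 2d-n+1$.
\end{proof}

\section{Extremal complexes and neighborly spheres}

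In this section we return to simplicial complexes. Homology has coefficients in a field $K$, which we may assume to be infinite. We allow elements of the ground set that are not vertices, and we take Alexander duals with respect to the ground set. For $c\ge2$, a \emph{neighborly $(2c-3)$-sphere} on a set $U$ is a $K$-homology sphere of dimension $2c-3$ in which every $(c-1)$-subset of $U$ is a face. The boundary of a cyclic $(2c-2)$-polytope is an example whenever $|U|\ge2c$.

For a complex $\Gamma$ on $[n]$ and $i\ge1$, the dual form of Hochster's formula \cite{ER} reads
\begin{equation}\label{e:hochster}
\beta_{i,j}(K[\Gamma^\vee])=\sum_{F\in\Gamma,\ |F|=n-j}\dim_K\widetilde H_{i-2}(\link_\Gamma F).
\end{equation}
Suppose that $\Gamma$ is Buchsbaum of dimension $d-1$. Write $b_j=\dim_K\widetilde H_j(\Gamma)$, and let $\overline A$ be the quotient of $K[\Gamma]$ by $d$ general linear forms. For $1\le j\le d$, Schenzel's formula \cite{Sc} and the socle theorem of Novik and Swartz \cite{NS} state that
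\begin{gather}
\dim_K\overline A_j=h_j(\Gamma)+\binom dj\sum_{i=1}^{j-1}(-1)^{j-i-1}b_{i-1},\label{e:schenzel}\\
\dim_K(\operatorname{Soc}\overline A)_j\ge\binom dj b_{j-1}.\label{e:socle}
\end{gather}

The implication (ii)$\Rightarrow$(i) below is essentially due to Terai and Yoshida \cite{TY}. We include its short proof.

\begin{prop}\label{p:spheres}
Let $c\ge2$, $r\ge1$, $d=c+r-1$ and $n=c+d$. For a complex $\Gamma$ on $[n]$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Gamma$ is Buchsbaum of dimension $d-1$ and $\depth K[\Gamma]=r$;
\item[(ii)] $\Gamma^\vee$ is a neighborly $(2c-3)$-sphere on $[n]$.
\end{itemize}
\end{prop}

\begin{proof}
Assume (ii). Then $K[\Gamma^\vee]$ is Gorenstein of codimension $r+1$, its last shift is $n$, and its ideal has no generators of degree less than $c$. Let $1\le i\le r$ and $\beta_{i,j}\ne0$. Then $j\ge c+i-1$. By the symmetry of the resolution, also $n-j\ge c+r-i$. Hence $j=c+i-1$. By \eqref{e:hochster}, $\Gamma$ is pure of dimension $d-1$, and the only homology of a link below its top dimension is $\widetilde H_{r-1}(\Gamma)=K$. This gives (i).

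Assume (i). Since $r<d$, we have $b_j=0$ for $j<r-1$ and $b_{r-1}\ne0$. The algebra $\overline A$ is a quotient of $K[y_1,\dots,y_c]$, whose degree $r$ part has dimension $\binom{c+r-1}{r}=\binom dr$. So \eqref{e:socle} forces
\[
b_{r-1}=1,\qquad \overline A=K[y_1,\dots,y_c]/(y_1,\dots,y_c)^{r+1}.
\]
Using \eqref{e:socle} again, we get $b_j=0$ for $j\ge r$. The linear forms are general, so every monomial has a nonzero image in $K[y_1,\dots,y_c]$. Hence $I_\Gamma$ contains no monomial of degree at most $r$, which means that $\hgt I_{\Gamma^\vee}\ge r+1$.

By \eqref{e:schenzel}, $h_r(\Gamma)=\binom dr$ and $h_{r+1}(\Gamma)=-\binom d{r+1}$. The standard identity for the vertex links of a pure complex gives
\[
\sum_v h_r(\link_\Gamma v)=(r+1)h_{r+1}(\Gamma)+(d-r)h_r(\Gamma)=0.
\]
The vertex links are Cohen--Macaulay. So each has $h_r=0$, and its Stanley--Reisner ring has regularity at most $r-1$. By Hochster's formula for local cohomology, $\widetilde H_j(\link_\Gamma F)=0$ for all $j\ge r-1$ and all nonempty faces $F$.

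Now \eqref{e:hochster} shows that $K[\Gamma^\vee]$ has projective dimension $r+1$, and that its last Betti number is $\beta_{r+1}=\beta_{r+1,n}=1$. Since $\hgt I_{\Gamma^\vee}\ge r+1$, this ring is Gorenstein of dimension $n-r-1=2c-2$. The complex $\Gamma^\vee$ is not a cone, because $\beta_{r+1,n}\neq0$. So it is a homology sphere. Its minimal nonfaces are the complements of the facets of $\Gamma$ and have $c$ elements, so it is neighborly.
\end{proof}

\begin{thm}\label{t:extremal}
Let $\Delta$ be a $\CM_t$ complex of dimension $d-1$ on $[n]$. Assume that $t\ge1$, $c=n-d\ge2$ and $r=2d-n-t+2\ge1$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\Delta$ satisfies $S_{r+1}$;
\item[(ii)] $\Delta^\vee$ has the property $N_{c,r+1}$;
\item[(iii)] there is no $U\subseteq[n]$ with $|U|=n-t+1$ such that the restriction of $\Delta^\vee$ to $U$ is a neighborly $(2c-3)$-sphere on $U$.
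\end{itemize}
\end{thm}

\begin{proof}
The equivalence of (i) and (ii) is \cite[Corollary 3.7]{Ya}. By Theorem \ref{t:main}, condition (i) may be tested in codimension $c+r-1=d-t+1$. The non-Cohen--Macaulay locus of $K[\Delta]$ is a union of coordinate subspaces of dimension at most $t-1$. So the only primes to test are $(x_i:i\notin F)$ for faces $F$ with $|F|=t-1$.

At such a prime, $K[\Delta]$ has the depth and dimension of $K[\Gamma]$, where $\Gamma=\link_\Delta F$. The complex $\Gamma$ is Buchsbaum on the ground set $U=[n]\setminus F$. Its ring has codimension $c$ and dimension $c+r-1\ge r+1$, and it has depth at least $r$ by Corollary \ref{c:CMt}. Thus $S_{r+1}$ fails at this prime exactly when $\depth K[\Gamma]=r$. By Proposition \ref{p:spheres}, this happens exactly when $\Gamma^\vee$ is a neighborly $(2c-3)$-sphere on $U$. Now $\Gamma^\vee$ is the restriction of $\Delta^\vee$ to $U$. Finally, every $U$ excluded in (iii) is a nonface of $\Delta^\vee$, so it is the complement of a face $F$ as above.
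\end{proof}

\begin{exam}
Fix $c\ge2$, $r\ge1$ and $t\ge1$. Let $\Gamma$ be the Alexander dual of the boundary of a cyclic $(2c-2)$-polytope with $2c+r-1$ vertices. By Proposition \ref{p:spheres}, $K[\Gamma]$ is Cohen--Macaulay in codimension $c+r-2$ and fails $S_{r+1}$. So, for the conditions $S_2,S_3,\dots$, the codimension in Theorem \ref{t:intro} cannot be lowered. The complex $\Gamma$ is also $\CM_t$ and has depth $2d-n+1$, so the last bound in Corollary \ref{c:depth} is attained.

Coning $t-1$ times over $\Gamma$ gives a $\CM_t$ complex of codimension $c$ with $2d-n-t+2=r$ that fails $S_{r+1}$. Hence Corollary \ref{c:CMt} is optimal for all these values of $c$, $r$ and $t$.
\end{exam}

\end{document}
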